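# Congruences concerning Legendre polynomials and cubic character sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $p>3$ is a prime and $P_\ell(t)$ is the Legendre polynomial of degree $\ell$. Z.-H. Sun expressed $\sum_{x=0}^{p-1}\big(\frac{x^3+mx+n}p\big)$ modulo $p$ through $P_{[p/6]}$, and its square through a sum involving $\binom{2k}k\binom{3k}k\binom{6k}{3k}$. In this paper we give short proofs of both congruences, starting from the generating function of $P_\ell(t)$. The first comes from Viète's substitution, and the second from a first-order recurrence. We also obtain Sun's accompanying congruences modulo $p^2$.

## 1. Introduction

We define the Legendre polynomials $\{P_\ell(t)\}$ by

$$G=(1-2tw+w^2)^{-1/2}=\sum_{\ell=0}^\infty P_\ell(t)w^\ell. \tag{1.1}$$

Since $G=\sum_j\binom{2j}j4^{-j}(2tw-w^2)^j$, the polynomial $P_\ell(t)$ has coefficients in $\mathbb Z[\frac12]$ and leading term $\binom{2\ell}\ell(t/2)^\ell$, and $P_\ell(-t)=(-1)^\ell P_\ell(t)$. For $\ell\ge1$ we have the familiar relations

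$$(t^2-1)P_\ell'=\ell(tP_\ell-P_{\ell-1}),\qquad (t^2-1)P_{\ell-1}'=\ell(P_\ell-tP_{\ell-1}). \tag{1.2}$$

Indeed, the partial derivatives $G_t=wG^3$ and $G_w=(t-w)G^3$ give $(t^2-1)G_t=w((t-w)G)_w$ and $(t^2-1)wG_t=w((1-tw)G)_w$, and (1.2) compares the coefficients of $w^\ell$.

Throughout, $p>3$ is a prime, $R_p$ is the ring of $p$-integral rational numbers, $(\frac ap)$ is the Legendre symbol, and $[x]$ is the integer part of $x$. We put

$$h=\frac{p-1}2,\qquad N=\Big[\frac p6\Big].$$

In [S1] Z.-H. Sun proved that for $m,n,t\in R_p$ with $m\not\equiv0\pmod p$,

$$P_{[\frac p6]}(t)\equiv-\Big(\frac3p\Big)\sum_{x=0}^{p-1}\Big(\frac{x^3-3x+2t}p\Big)\pmod p, \tag{1.3}$$

$$\sum_{x=0}^{p-1}\Big(\frac{x^3+mx+n}p\Big)\equiv-\big(\sqrt{-3m}\,\big)^{\frac{p-1}2}P_{[\frac p6]}\Big(\frac{3n\sqrt{-3m}}{2m^2}\Big)\pmod p, \tag{1.4}$$

$$\Big(\sum_{x=0}^{p-1}\Big(\frac{x^3+mx+n}p\Big)\Big)^2\equiv\Big(\frac{-3m}p\Big)\sum_{k=0}^{[p/6]}\binom{2k}k\binom{3k}k\binom{6k}{3k}\Big(\frac{4m^3+27n^2}{12^3\cdot4m^3}\Big)^k\pmod p. \tag{1.5}$$

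His main result consists of (1.3) and (1.5), while (1.4) combines the two cases of [S1, Theorem 2.1]. We read $\sqrt{-3m}$ as the class of $X$ in $R_p[X]/(X^2+3m)$. This ring has the basis $1,X$ over $R_p$. Hence two elements of $R_p$ that are congruent in it modulo $p$ or $p^2$ are also congruent in $R_p$.

Sun proves (1.4) by expanding both sides and matching their terms through congruences for binomial coefficients. He deduces (1.5) from

$$\sum_{k=0}^{p-1}\binom{2k}k\binom{3k}k\binom{6k}{3k}(x(1-432x))^k\equiv\Big(\sum_{k=0}^{p-1}\binom{3k}k\binom{6k}{3k}x^k\Big)^2\pmod{p^2}, \tag{1.6}$$

whose proof uses a second-order recurrence with two telescoping certificates.

More recently P. Zhang [Z] proved a version of (1.5) for elliptic curves over number fields, at good primes where $j\not\equiv0,1728$. He removes the linear term of the cubic, which shortens the expansion, and converts the resulting multinomial coefficients by a factorial congruence. He then quotes Clausen's formula and truncates it by means of valuation estimates. The case in which $1-1728/j$ is a nonsquare is treated separately.

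In this paper we prove (1.3)–(1.6) with no further restriction on $p,m,n,t$. In particular, singular cubics and $n\equiv0\pmod p$ are included.

- In Section 2 a substitution turns the cubic into the quadratic in (1.1), so that $P_N(t)$ appears as a single coefficient. No binomial coefficient occurs in the proof.
- In Section 3 we compute $P_\ell(t)^2$ in a few lines from (1.2). The result is a finite identity, and its reduction modulo $p$ gives (1.5). We need neither (1.6), nor an appeal to Clausen's formula, nor a truncation argument.
- Section 4 is not needed for the main result. There we prove (1.6) and the assertion modulo $p^2$ in [S1, Theorem 4.2].

The only arithmetic facts that we quote are Euler's criterion, the values of the power sums over $\mathbb F_p$, and $(\frac{-3}p)=(\frac p3)$. The sources of the ideas are given in the remarks.

## 2. A congruence for $P_{[p/6]}(t)\pmod p$

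We write $[z^p]F$ for the coefficient of $z^p$ in a Laurent polynomial $F$.

**Lemma 2.1.** *Let $A$ be a commutative ring containing $\mathbb F_p$, let $a\in A$, and let $g\in A[x]$ have degree less than $2p-2$. Then*

$$\sum_{x\in\mathbb F_p}g(x)=-[z^p]\Big(z-\frac az\Big)g\Big(z+\frac az\Big).$$

*Proof.* By linearity we may take $g=x^j$ with $0\le j<2p-2$. If $j=p-1$, both sides equal $-1$. Otherwise the left side is $0$. In that case $p\nmid j+1$, and so

$$\Big(z-\frac az\Big)\Big(z+\frac az\Big)^j=\frac1{j+1}\,z\frac d{dz}\Big(z+\frac az\Big)^{j+1}.$$

The operator $z\frac d{dz}$ multiplies the coefficient of $z^p$ by $p=0$. Thus the right side is $0$ as well. $\square$

**Theorem 2.1.** *Let $p>3$ be a prime, and let $r$ and $t$ be variables. Then*

$$\sum_{x=0}^{p-1}(x^3-3r^2x+2r^3t)^h\equiv-(3r)^hP_N(t)\pmod p.$$

*Proof.* We work over $A=\mathbb F_p[r,t]$. Write $(1-2tw+w^2)^h=\sum_kc_kw^k$. As $G=(1-2tw+w^2)^hG^p$ and $G^p\equiv1\pmod{w^p}$, we have

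$$c_k=P_k(t)\quad\text{for }0\le k<p. \tag{2.1}$$

For $x=z+r^2/z$ and $w=(-r/z)^3$,

$$x^3-3r^2x+2r^3t=z^3+2r^3t+\frac{r^6}{z^3}=z^3(1-2tw+w^2).$$

Since $3h<2p-2$, Lemma 2.1 shows that the sum in the theorem equals

$$-[z^{2h+1}]\,\big(z^{3h+1}-r^2z^{3h-1}\big)\sum_kc_k(-r)^{3k}z^{-3k}.$$

Only an index $k$ with $3k=h$ or $3k=h-2$ contributes. There is exactly one such index, namely $k=N$, because $3N=h$ when $(\frac p3)=1$ and $3N=h-2$ when $(\frac p3)=-1$. Hence the sum is $-(\frac p3)(-r)^hc_N$. The theorem now follows from (2.1) and $(\frac p3)\equiv(-3)^h\pmod p$. $\square$

**Corollary 2.1.** *The congruences (1.3) and (1.4) hold.*

*Proof.* Apply Euler's criterion and Theorem 2.1. For (1.3) take $r=1$. For (1.4) take $r=\frac13\sqrt{-3m}$ and $t=3n\sqrt{-3m}/(2m^2)$, so that $-3r^2=m$ and $2r^3t=n$. $\square$

**Remark 2.1.** The substitution is the one used by Viète to solve the cubic. Congruence (2.1) is classical, and Lemma 2.1 is an elementary form of the fact that the Cartier operator kills exact differentials.

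The closest earlier work that we know concerns the curve $y^2=x^{2g+1}+cx^{g+1}+x$. Tautz, Top and Verberkmoes [TTV] computed its quotient by an involution lifting $x\mapsto1/x$. For $g=3$ the quotient is $y^2=x^3-3x+c$. Novoselov [N1, N2] expressed the Cartier–Manin matrix of the covering curve by Legendre polynomials, and combined this with such quotients to obtain congruences. He quotes (1.3) itself from Sun. The proof above may be viewed as a direct form of this connection that needs no curves or Jacobians.

## 3. Congruences for $\sum_k\binom{2k}k\binom{3k}k\binom{6k}{3k}x^k\pmod p$

For a variable $\nu$ set

$$b_k(\nu)=\binom{2k}k\binom{\nu+k}{2k}=\frac1{k!^2}\prod_{j=0}^{k-1}(\nu-j)(\nu+1+j).$$

Then $b_k(\nu)\in R_p[\nu]$ for $k<p$, and $b_k(\ell)=0$ for integers $0\le\ell<k$. Put $\alpha=N-\frac p6$, which equals $-\frac16$ or $-\frac56$. For $0\le k<p$ we have

$$b_k(N)\equiv b_k(\alpha)=\frac{\binom{3k}k\binom{6k}{3k}}{(-432)^k}\pmod p. \tag{3.1}$$

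The equality holds because both of its sides are $1$ at $k=0$, and both are multiplied by $-\frac{(6k+1)(6k+5)}{36(k+1)^2}$ on passing from $k$ to $k+1$.

**Lemma 3.1.** *For every integer $\ell\ge0$,*

$$P_\ell(t)^2=\sum_{k=0}^\ell\binom{2k}kb_k(\ell)\Big(\frac{t^2-1}4\Big)^k.$$

*Proof.* As $P_\ell^2$ is an even polynomial of degree $2\ell$, we may write $P_\ell^2=\sum_{k=0}^\ell a_{\ell,k}(t^2-1)^k$. Multiplying the two relations (1.2) by $2P_\ell$ and $2P_{\ell-1}$ respectively and adding, we get

$$(t^2-1)(P_\ell^2+P_{\ell-1}^2)'=2\ell t\,(P_\ell^2-P_{\ell-1}^2).$$

For $k<\ell$ the coefficients of $2t(t^2-1)^k$ give $k(a_{\ell,k}+a_{\ell-1,k})=\ell(a_{\ell,k}-a_{\ell-1,k})$. Therefore

$$a_{\ell,k}=\frac{\ell+k}{\ell-k}\,a_{\ell-1,k}=\cdots=\binom{\ell+k}{2k}a_{k,k}. \tag{3.2}$$

Finally, $a_{k,k}$ is the leading coefficient of $P_k^2$, which is $\binom{2k}k^2/4^k$. $\square$

**Theorem 3.1.** *Let $p>3$ be a prime and let $m,n\in R_p$, where $m\not\equiv0\pmod p$. Then (1.5) holds. It also holds with the upper limit $[p/6]$ replaced by $p-1$.*

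*Proof.* Put $t=3n\sqrt{-3m}/(2m^2)$, so that $1-t^2=(4m^3+27n^2)/(4m^3)$. By (1.4), the left side of (1.5) is congruent to $(\frac{-3m}p)P_N(t)^2$. For $M=N$ or $M=p-1$, Lemma 3.1 and (3.1) give

$$P_N(t)^2=\sum_{k=0}^M\binom{2k}kb_k(N)\Big(\frac{t^2-1}4\Big)^k\equiv\sum_{k=0}^M\binom{2k}k\binom{3k}k\binom{6k}{3k}\Big(\frac{1-t^2}{12^3}\Big)^k\pmod p.\qquad\square$$

This finishes the proof of the main result of [S1].

**Remark 3.1.** The identity in Lemma 3.1 is known, being a terminating case of Clausen's formula [C]. The usual proof of that formula goes through a third-order differential equation. Letting the degree $\ell$ vary replaces this equation by the first-order recurrence (3.2). The relevance of Clausen's formula to congruences of this kind was pointed out by Zudilin, as recorded in [S2].

## 4. Two congruences modulo $p^2$

We begin with Murphy's formula, which follows from the same recurrence.

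**Lemma 4.1.** *For every integer $\ell\ge0$,*

$$P_\ell(t)=\sum_{k=0}^\ell b_k(\ell)\Big(\frac{t-1}2\Big)^k.$$

*Proof.* Adding the relations (1.2) and dividing by $t+1$, we obtain

$$(t-1)(P_\ell+P_{\ell-1})'=\ell(P_\ell-P_{\ell-1}).$$

Thus, if we now write $P_\ell=\sum_ka_{\ell,k}(t-1)^k$, then (3.2) holds again, this time with $a_{k,k}=\binom{2k}k/2^k$. $\square$

**Theorem 4.1.** *For any prime $p>3$, (1.6) holds as a congruence of polynomials in $x$.*

*Proof.* Consider

$$E(\nu)=\Big(\sum_{k=0}^{p-1}b_k(\nu)y^k\Big)^2-\sum_{k=0}^{p-1}\binom{2k}kb_k(\nu)(y(1+y))^k$$

as a polynomial in $\nu$ over the integral domain $R_p[y]$. Lemmas 3.1 and 4.1 with $t=1+2y$ show that $E(\ell)=0$ for $\ell=0,1,\ldots,p-1$. In particular $E(N)=0$. Since $b_k(\nu)=b_k(-1-\nu)$, we also have $E(N-p)=E(p-1-N)=0$.

Hence $(\nu-N)(\nu-N+p)$ divides $E(\nu)$ in $R_p[y][\nu]$. At $\nu=\alpha$ this factor equals $-5p^2/36$, and so $E(\alpha)\equiv0\pmod{p^2}$. Putting $y=-432x$ and using the equality in (3.1), we obtain (1.6). $\square$

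**Theorem 4.2.** *Let $p,m,n$ be as in Theorem 3.1, and suppose that $\sum_{x=0}^{p-1}\big(\frac{x^3+mx+n}p\big)=0$. Then*

$$\sum_{k=0}^{p-1}\binom{2k}k\binom{3k}k\binom{6k}{3k}\Big(\frac{4m^3+27n^2}{12^3\cdot4m^3}\Big)^k\equiv0\pmod{p^2}.$$

*Proof.* Put $t=3n\sqrt{-3m}/(2m^2)$ and $x=(1-t)/864$. As $\sqrt{-3m}$ is a unit, (1.4) gives $P_N(t)\equiv0\pmod p$. By (3.1) and Lemma 4.1,

$$\sum_{k=0}^{p-1}\binom{3k}k\binom{6k}{3k}x^k\equiv\sum_{k=0}^{p-1}b_k(N)\Big(\frac{t-1}2\Big)^k=P_N(t)\equiv0\pmod p.$$

So the right side of (1.6) is divisible by $p^2$. Its left side is the sum in the theorem, because $x(1-432x)=(1-t^2)/12^3$. $\square$

**Remark 4.1.** Other truncated forms of Clausen's formula modulo $p^2$ are proved in [S2] and [CDLNS, Lemma 18]. Deducing a supercongruence from terminating cases of an identity with a parameter is a known device; compare Guo and Zudilin [GZ] and Pan, Tauraso and Wang [PTW].

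**Remark 4.2.** Theorems 3.1 and 4.2 together give all of [S1, Theorem 4.2]. Sun's applications in [S1, Theorems 4.3–4.13] follow from that theorem by inserting known values of character sums.
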